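\documentclass[11pt]{amsart}

\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathscr C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Mod}{Mod}

\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}%
{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\dashint{\Xint-}
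\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[A short proof of the Gr\"otzsch--Nitsche bound]{A short proof of the Gr\"otzsch--Nitsche bound for harmonic mappings of annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A harmonic mapping of an annulus that takes the inner circle homeomorphically onto itself, with bounded distortion there, must grow at a definite rate. Iwaniec, Kovalev and Onninen found the sharp rate for the quadratic mean and used it to bound the modulus of doubly connected minimal surfaces. We give a short proof of their theorem, including the case of equality. It treats all annuli at once and uses only Parseval's identity, the Cauchy--Schwarz and Jensen inequalities, and the maximum principle in a rectangle. It also gives a stronger estimate, which is linear in the mean initial speed and the mean Jacobian and requires no bound on the distortion.
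\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: Gr\"otzsch and Nitsche meet again}

Suppose that a minimal surface starts from a closed curve on a cylinder, with bounded slope along that curve, and stays inside a wider coaxial cylinder. How large can its conformal modulus be? Iwaniec, Kovalev and Onninen~\cite{IKO3} showed that a piece of a catenoid is extremal. They deduced this from a sharp growth estimate for planar harmonic mappings, stated below as Theorem~\ref{main}. The purpose of this paper is to give a simple proof of that estimate. The whole proof is in Sections~\ref{secmain} and~\ref{secprop}, and it uses no earlier result on harmonic mappings.

\subsection{Distortion and Integral Means}
We write
\[
A(r,R)=\{z\in\C\colon r<\abs z<R\},\qquad \T_r=\{z\in\C\colon \abs z=r\},\qquad \T=\T_1 .
\]
The closure of $A(r,R)$ is $A[r,R]$, and its modulus is $\log (R/r)$. The symbol $\dashint$ denotes an average over a circle or over a period. In polar coordinates $z=\rho e^{i\theta}$, the Jacobian of a mapping $h$ is
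\[
J_h=\rho^{-1}\im\big(\overline{h_\rho}\,h_\theta\big).
\]
Let $\norm{Dh}$ be the operator norm of the differential and let $1\le K<\infty$. A smooth orientation preserving homeomorphism is \emph{$K$-quasiconformal} if $\norm{Dh}^2\le KJ_h$ everywhere. The extremal mapping throughout the paper is
\begin{equation}\label{extremal}
h_K(z)=\frac{K+1}{2K}\,z+\frac{K-1}{2K}\,\frac1{\bar z}
=\Big(\cosh t+\frac{\sinh t}{K}\Big)e^{i\theta},\qquad z=e^{t+i\theta}.
\end{equation}
It is a harmonic $K$-quasiconformal homeomorphism of $\{\abs z\ge 1\}$ onto itself.

\subsection{The Bounds of Gr\"otzsch (1928) and Nitsche (1962)}
Let $h$ be a homeomorphism of $A(1,R)$ onto $A(1,R_*)$. Gr\"otzsch~\cite{Gr} proved that $R_*\ge R^{1/K}$ if $h$ is $K$-quasiconformal. Nitsche~\cite{Ni} conjectured that
\begin{equation}\label{nitsche}
R_*\ge \frac12\Big(R+\frac1R\Big)
\end{equation}
if $h$ is harmonic. Weaker bounds were found by Lyzzaik~\cite{Ly}, Weitsman~\cite{We} and Kalaj~\cite{Ka}. Iwaniec, Kovalev and Onninen proved~\eqref{nitsche}, first for $R\le e^{3/2}$ in~\cite{IKO1} and then for all $R$ in~\cite{IKO2}.

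\subsection{The Theorem of Iwaniec, Kovalev and Onninen (2009)}
A mapping with both properties satisfies a bound that improves on both. We scale the inner radii to $1$.

\begin{theorem}[{\cite[Theorem 1.6]{IKO3}}]\label{homeo}
If $h$ is a $K$-quasiconformal harmonic homeomorphism of $A(1,R)$ onto $A(1,R_*)$, then
\begin{equation}\label{homeobound}
R_*\ge \frac{K+1}{2K}\,R+\frac{K-1}{2K}\,\frac1R .
\end{equation}
Equality holds exactly when $h=h_K\circ\Phi$ for a conformal automorphism $\Phi$ of $A(1,R)$.
\end{theorem}

This is a consequence of the principal result of~\cite{IKO3}, in which $h$ need not be injective away from the inner circle.

\begin{theorem}[{\cite[Theorem 1.9]{IKO3}}]\label{main}
Let $h\colon A[1,R]\to\C$ be of class $\CC^1$ and harmonic in $A(1,R)$. Assume that
\begin{enumerate}
\item[(a)] $h$ restricts to an orientation preserving homeomorphism of $\T$ onto $\T$;
\item[(b)] $\norm{Dh}^2\le KJ_h$ on $\T$, where $1\le K<\infty$.
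\end{enumerate}
Then
\begin{equation}\label{mainbound}
\sup_{\T_R}\abs h\ge\Big[\dashint_{\T_R}\abs h^2\Big]^{1/2}\ge \frac{K+1}{2K}\,R+\frac{K-1}{2K}\,\frac1R .
\end{equation}
The lower bound is attained if and only if $h=\alpha h_K$ for a constant $\alpha\in\T$.
\end{theorem}

We obtain it from the following estimate, which appears to be new.

\begin{theorem}\label{linear}
Let $h\colon A[1,R]\to\C$ be of class $\CC^1$, harmonic in $A(1,R)$, and satisfy \textup{(a)}. Then, with $T=\log R$,
\begin{equation}\label{linearbound}
\Big[\dashint_{\T_R}\abs h^2\Big]^{1/2}\ge \cosh T+T\dashint_{\T}\abs h_\rho+(\sinh T-T)\dashint_{\T}J_h .
\end{equation}
\end{theorem}

\begin{remark}
The two averages on the right may have any sign. Under (b), each is at least $1/K$, and this gives~\eqref{mainbound}. If they are merely nonnegative, the quadratic mean is at least $\cosh T=\frac12(R+R^{-1})$. This is the estimate from which the Nitsche conjecture is derived in~\cite{IKO2}.
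\end{remark}

\subsection{Earlier Proofs and the Present One}
The proof of Theorem~\ref{main} in~\cite{IKO3} has separate arguments for $K=1$, for $R\le 1+\sqrt3$, and for $R\ge\sqrt7$. The second rests on an integral identity from~\cite{IKO1}. The third uses the Jacobian--Energy inequality of~\cite{IKO2}, followed by several pages of estimates showing that an infinite family of quadratic forms is positive. We know of no other proof of the full statement.

Recently Deng, Li, Liu and Ma~\cite{DLLM} proved the Nitsche bound in every dimension, and so gave a second proof of~\eqref{nitsche}. They establish an $L^1$ contraction theorem for spherical couplings and monotone kernels, prove that the Poisson kernels of an annulus are monotone, and differentiate the resulting inequality at the boundary. Their main theorems bound the radii of the target, rather than the quadratic mean, and do not involve distortion.

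Our proof borrows from both sources. Quadratic means, their Fourier expansion, the role of the two averages in~\eqref{linearbound}, and the pointwise inequality~\eqref{speed} come from~\cite{IKO2,IKO3}. The idea of pairing $h$ linearly with its direction, weighted by arc length on the target circle, comes from~\cite{DLLM}, as does the differentiation at the boundary. Inequality~\eqref{slice} below is a special case of their Theorem~1.4; we prove it directly in a few lines. For this we apply the concavity of the sine to the increments of a circle homeomorphism, a device used by Koh and Kovalev~\cite{KK} in a problem on areas.

The main new ingredient is the multiplier~\eqref{multiplier}. With it, one application of the Cauchy--Schwarz inequality replaces the case distinctions and all the quadratic forms.

\section{Minimal Surfaces}

Before the proof we recall, in parametric form, how Theorem~\ref{main} answers the opening question. The statement and the deduction follow~\cite[Theorem 3.5]{IKO3}.

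\begin{corollary}
Let $F=(h,w)\colon A[1,R]\to\C\times\R$ be a $\CC^1$ isothermal parametrization of a minimal surface $\Sigma$, where $\abs h\le R_*$ and $h$ satisfies \textup{(a)}. Suppose that along $\T$ the unit normal $F_x\times F_y/\abs{F_x\times F_y}$ exists and has vertical component at least $1/K$. Then
\[
\Mod\Sigma=\log R\le\log\frac{KR_*+\sqrt{K^2R_*^2-K^2+1}}{K+1}.
\]
\end{corollary}

\begin{proof}
The mapping $h$ is harmonic, and the vertical component of $F_x\times F_y$ is $J_h$. Since $F$ is conformal, $\norm{Dh}^2\le\norm{DF}^2=\abs{F_x\times F_y}\le KJ_h$ on $\T$. Now~\eqref{mainbound} gives $(K+1)R^2-2KR_*R+K-1\le0$, so $R$ does not exceed the larger root of this quadratic.
\end{proof}

The catenoid $F=\big(h_K,\,K^{-1}\sqrt{K^2-1}\,\log\abs z\big)$, which is flat when $K=1$, gives equality.

\section{Proof of Theorems~\ref{main} and~\ref{linear}}\label{secmain}

By (a), we can write $h(e^{i\theta})=e^{i\varphi(\theta)}$, where
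\begin{equation}\label{phi}
\varphi\in\CC^1(\R),\qquad \varphi'\ge0,\qquad \varphi(\theta+2\pi)=\varphi(\theta)+2\pi .
\end{equation}
Let $a_n$ be the Fourier coefficients of $e^{i\varphi}$. Unmarked sums run over $n\in\Z$. By Parseval's identity,
\begin{equation}\label{moments}
\sum\abs{a_n}^2=1,\qquad \sum n\abs{a_n}^2=\dashint\varphi'=1,\qquad \sum n^2\abs{a_n}^2<\infty .
\end{equation}
We need one more fact about these coefficients, which is proved in Section~\ref{secprop}.

\begin{proposition}\label{prop}
Let $\varphi$ satisfy~\eqref{phi} and let $T>0$. Put $\psi(x)=x\coth xT$, with $\psi(0)=1/T$. Then
\begin{align}
\sum \psi(n)\abs{a_n}^2&\ge\coth T,\label{first}\\
\sum n\,\psi(n)\abs{a_n}^2&\ge\coth T.\label{second}
\end{align}
If equality holds in~\eqref{first}, then $a_n=0$ for all $n\ne1$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{linear}]
Let $b_n$ and $c_n$ be the Fourier coefficients of $h_\rho(e^{i\theta})$ and $h(Re^{i\theta})$, respectively. On $\T$ we have $\abs h_\rho=\re(\bar h h_\rho)$ and $J_h=\im(\overline{h_\rho}h_\theta)$. Hence
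\begin{equation}\label{data}
\dashint_\T\abs h_\rho=\sum\re(b_n\bar a_n),\qquad \dashint_\T J_h=\sum n\re(b_n\bar a_n).
\end{equation}
Since $h$ is harmonic, the $n$th Fourier coefficient of $h(e^{t+i\theta})$ solves $y''=n^2y$ for $0<t<T$. It belongs to $\CC^1[0,T]$, with $y(0)=a_n$ and $y'(0)=b_n$. Therefore
\begin{equation}\label{evolution}
\frac{c_n}{\sigma_n}=\psi(n)\,a_n+b_n,\qquad\text{where }\ \sigma_n=\frac{\sinh nT}{n},\quad\sigma_0=T .
\end{equation}
Let $\ell_n$ be the affine function of $n$ that agrees with $\sigma_n$ at $n=0$ and $n=1$:
\begin{equation}\label{multiplier}
\ell_n=T+n(\sinh T-T).
\end{equation}
For every integer $n$,
\[
\abs{\ell_n}\le T+\abs n\frac{T^3}{3!}+\abs n\frac{T^5}{5!}+\cdots
\le T+n^2\frac{T^3}{3!}+n^4\frac{T^5}{5!}+\cdots=\sigma_n .
\]
The Cauchy--Schwarz inequality, \eqref{moments} and~\eqref{evolution} now give
\begin{equation}\label{chain}
\begin{split}
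\Big[\sum\abs{c_n}^2\Big]^{1/2}\ge\sum\abs{c_n}\abs{a_n}
&\ge\sum\frac{\ell_n}{\sigma_n}\re(c_n\bar a_n)\\
&=\sum\ell_n\psi(n)\abs{a_n}^2+\sum\ell_n\re(b_n\bar a_n).
\end{split}
\end{equation}
The series converge absolutely because $(na_n)$, $(b_n)$ and $(c_n)$ are square summable. The left side of~\eqref{chain} is the left side of~\eqref{linearbound}. By Proposition~\ref{prop}, the first sum in the last line is at least
\[
T\coth T+(\sinh T-T)\coth T=\cosh T .
\]
By~\eqref{data}, the second sum equals $T\dashint_\T\abs h_\rho+(\sinh T-T)\dashint_\T J_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
On $\T$ we have $h_\theta=i\varphi'h$, so that $J_h=\varphi'\abs h_\rho$. By (b), $(\varphi')^2\le\norm{Dh}^2\le K\varphi'\abs h_\rho$. Thus
\begin{equation}\label{speed}
\abs h_\rho\ge\varphi'/K\qquad\text{on }\T .
\end{equation}
This also holds where $\varphi'=0$, because (b) forces $Dh=0$ there. Consequently
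\[
\dashint_\T\abs h_\rho\ge\frac1K\dashint\varphi'=\frac1K,\qquad
\dashint_\T J_h\ge\frac1K\dashint(\varphi')^2\ge\frac1K .
\]
So the right side of~\eqref{linearbound} is at least $\cosh T+K^{-1}\sinh T$. This proves~\eqref{mainbound}.

Suppose that the lower bound is attained. Then equality holds in~\eqref{first} and throughout~\eqref{chain}. The former gives $a_n=0$ for $n\ne1$, and hence $\abs{a_1}=1$. The latter then gives $c_n=0$ for $n\ne 1$ and
\[
c_1\bar a_1=\abs{c_1}=\cosh T+K^{-1}\sinh T .
\]
By~\eqref{extremal}, the harmonic mappings $h$ and $a_1h_K$ agree on both boundary circles, so they coincide. Conversely, every $\alpha h_K$ with $\abs\alpha=1$ satisfies (a) and (b) and attains the bound.
\end{proof}

\section{Proof of Proposition~\ref{prop}}\label{secprop}

\textsc{Proof of~\eqref{first}.} This is Jensen's inequality. The function $\psi$ is smooth and strictly convex on $\R$, since
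\[
\psi''(x)=\frac{2T\,(xT\coth xT-1)}{\sinh^2xT}>0,\qquad x\ne0 .
\]
Thus $d_n=\psi(n)-\psi(1)-\psi'(1)(n-1)$ is positive for $n\ne1$. By~\eqref{moments},
\begin{equation}\label{deficit}
\sum\psi(n)\abs{a_n}^2-\coth T=\sum_{n\ne1}d_n\abs{a_n}^2,
\end{equation}
which gives~\eqref{first} and the assertion about equality.

\medskip
\textsc{Proof of~\eqref{second}.} Put $f=e^{i\varphi}$ and fix $0\le s\le\pi$. By~\eqref{phi}, the angle $\omega(\theta)=\frac12[\varphi(\theta+s)-\varphi(\theta-s)]$ lies in $[0,\pi]$. Its average is $s$, because $\varphi(\theta)-\theta$ is periodic. Also $\abs{f(\theta+s)-f(\theta-s)}=2\sin\omega(\theta)$. Parseval's identity and the concavity of the sine on $[0,\pi]$ yield
\begin{equation}\label{chord}
\sum\abs{a_n}^2\sin ns=\dashint\overline{f(\theta)}\,\frac{f(\theta+s)-f(\theta-s)}{2i}\,d\theta
\le\dashint\sin\omega\le\sin s .
\end{equation}
In the rectangle $0\le t\le T$, $0\le s\le\pi$, consider the harmonic function
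\[
V(t,s)=\frac{\sinh t}{\sinh T}\sin s-\sum_{n\ne0}\abs{a_n}^2\,\frac{\sinh nt}{\sinh nT}\sin ns .
\]
Since $\sum n^2\abs{a_n}^2<\infty$, the series and its termwise derivatives up to order two converge uniformly on the closed rectangle. By~\eqref{chord}, $V\ge0$ on the side $t=T$, and $V$ vanishes on the other three sides. The maximum principle gives $V\ge0$ everywhere. As $V(t,0)=0$, it follows that
\begin{equation}\label{slice}
V_s(t,0)=\frac{\sinh t}{\sinh T}-\sum_{n\ne0}n\abs{a_n}^2\,\frac{\sinh nt}{\sinh nT}\ge0,\qquad 0\le t\le T .
\end{equation}
This nonnegative function of $t$ vanishes at $t=T$, by~\eqref{moments}. Its left derivative there is therefore nonpositive:
\[
\coth T-\sum_{n\ne0}n^2\abs{a_n}^2\coth nT\le0 .
\]
This is~\eqref{second}. The proofs of Proposition~\ref{prop} and of Theorems~\ref{main} and~\ref{linear} are complete. \qed

\section{Proof of Theorem~\ref{homeo}}

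For completeness we pass to homeomorphisms of open annuli. We use the approximation by level curves from~\cite[Lemma 2.2]{IKO2} and follow the case of equality through the limit.

Replacing $h(z)$ by $h(R/z)$ if necessary, we may assume that $\abs{h(z)}\to1$ as $\abs z\to1$. By Lewy's theorem~\cite[p.~20]{Du}, a planar harmonic homeomorphism has nonvanishing Jacobian, so $h$ is a real-analytic diffeomorphism. Choose $r_j\in(1,R_*)$ with $r_j\to1$. The doubly connected domain $\Omega_j=\{\abs h>r_j\}$ is bounded by $\T_R$ and an analytic Jordan curve, and
\[
A(\delta_j,R)\subset\Omega_j\subset A(1,R)\qquad\text{for some }\delta_j\to1 .
\]
Let $\Phi_j$ map $A(1,R_j)$ conformally onto $\Omega_j$, preserving the order of the boundary components. By reflection, it extends conformally across both circles. Monotonicity of the modulus gives $R/\delta_j\le R_j\le R$. Choose $T_j\in(0,\log R_j)$ with $T_j\to\log R$. The mapping $g_j=r_j^{-1}\,h\circ\Phi_j$ satisfies the hypotheses of Theorem~\ref{main} on $A[1,e^{T_j}]$, and $\abs{g_j}\le R_*$. Hence $R_*\ge\cosh T_j+K^{-1}\sinh T_j$, and~\eqref{homeobound} follows as $j\to\infty$.

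Now suppose that equality holds in~\eqref{homeobound}. We use the notation of Sections~\ref{secmain} and~\ref{secprop} for $g_j$ and $T_j$, suppressing the index $j$ on the coefficients. Keeping the remainder~\eqref{deficit} in the proof of Theorem~\ref{main}, we obtain
\[
R_*\ge\sum\frac{\ell_n}{\sigma_n}\re(c_n\bar a_n)\ge\cosh T_j+\frac{\sinh T_j}{K}+T_j\sum_{n\ne1}d_n\abs{a_n}^2 .
\]
So the first sum tends to $R_*$ and the last sum tends to $0$. By convexity, $d_n\ge\min(d_0,d_2)$ for $n\ne1$, and this minimum has a positive limit. Thus $\sum_{n\ne1}\abs{a_n}^2\to0$. Since $\sum\abs{c_n}^2\le R_*^2$, the terms with $n\ne1$ contribute $o(1)$ to the first sum, and so $\re(c_1\bar a_1)\to R_*$. Along a subsequence, therefore,
\[
a_1\to\alpha\in\T,\qquad c_1\to\alpha R_*,\qquad a_n,c_n\to0\quad(n\ne1).
\]
The solution of $y''=n^2y$ with $y(0)=a_n$ and $y(T_j)=c_n$ depends continuously on $(a_n,c_n,T_j)$. Hence, on every circle $\T_\rho$ with $1<\rho<R$, the Fourier coefficients of $g_j$ converge to those of $\alpha h_K$.

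On the other hand, $1\le\abs{\Phi_j(z)/z}\le\delta_j$ on the boundary of $A(1,R_j)$. The same holds inside, because $\log\abs{\Phi_j(z)/z}$ is harmonic. Along a further subsequence, $\Phi_j(z)/z$ converges locally uniformly to a holomorphic function of modulus one, that is, to a constant $\beta\in\T$. Then $g_j(z)\to h(\beta z)$ locally uniformly. We conclude that $h(\beta z)=\alpha h_K(z)=h_K(\alpha z)$, as required. The converse is clear from~\eqref{extremal}. \qed

\end{document}
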